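\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\floor}[1]{\left\lfloor{#1}\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil{#1}\right\rceil}
\spnewtheorem{fact}{Fact}{\bfseries}{\itshape}

\title{Two Choices in the Heavily Loaded Case with Limited Independence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
If each of $m$ balls goes to the lighter of two fully random bins out of $n$, the fullest bin ends within $\log\log n+\Oh(1)$ of the average, however large $m$ is. For hash functions with a short description, this was known only for $m=\Oh(n)$. Dahlgaard, Knudsen, Rotenberg and Thorup, SODA'16, posed the case $m\gg n$ as a major open problem.

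We show that $(\log n)^{\Oh(1)}$-independence gives maximum load $m/n+\log\log n+\Oh(1)$ with high probability, for every $m$. The bound can therefore be had with a polylogarithmic seed, or with constant evaluation time and $n^{\varepsilon}$ space. The proof has three parts.
\begin{itemize}
\item \emph{Long histories.} With $\Oh(\log^2 n)$-independence, all loads are within $\Oh(\log^4 n)$ of the average, no matter how many balls have been thrown.
\item \emph{Short histories.} Over $nT$ balls from a fixed start, $\Oh(T^4\log n)$-independence almost exactly reproduces the joint distribution of a few loads, although each of them may depend on nearly all the balls.
\item \emph{Forgetting.} After $n(\log n)^{\Oh(1)}$ balls, a roughly balanced start raises no load by more than $4$ over a flat start. This holds even if the start is chosen with knowledge of all future hash values.
\end{itemize}
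\end{abstract}

\section{Introduction}
A guarantee proved for fully random hash functions carries over to an implementation only if it survives with functions that can be stored. The usual way to establish this is to show that $k$-independence is enough for a small $k$. We do so for one of the basic results on load balancing.

{\bf The heavily loaded case.} In the two-choice process, balls arrive one at a time. Each names two of $n$ bins and is put in the one that holds fewer balls. The \emph{gap} is the maximum load minus the average load. Under full independence the gap is $\log\log n+\Oh(1)$ with high probability. Azar et al.~\cite{abku} proved this for $m=\Oh(n)$ balls, and Berenbrink et al.~\cite{bcsv} for all $m$. In a hash table the two bins must be recomputed at lookup, so they come from hash functions. When buckets hold many keys, $m$ is much larger than $n$.

For $m=\Oh(n)$, a high load is witnessed by $\Oh(\log n)$ balls, and so $\Oh(\log n)$-independence suffices. For $m\gg n$ this argument breaks down. A bin is named by about twice as many balls as it should receive, and whether it is above average depends on where those balls went, which in turn depends on earlier balls. Dahlgaard et al.~\cite{dkrt} asked for efficient hash functions that give gap $\log\log n+\Oh(1)$ in this case, and remarked that logarithmic independence does not appear to be enough. We prove that polylogarithmic independence is.

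{\bf Long histories.} Our starting point is the quicksort analysis of Knudsen and St\"ockel~\cite{ks}. They count the pivots drawn from one set before the first pivot from another, a quantity that can depend on any number of hash values. They split time into dyadic scales, separate a simple count from the indicator that the process is still running, and control each scale by a centered moment of fixed order. The resulting series is geometric, so the number of scales drops out. We apply this scheme backwards from the last ball, and get a polylogarithmic gap that does not depend on $m$.

{\bf Short histories.} We then use the same separation in a recursive form. The difference between a load event and its best low-degree approximation is written as a sum of products. In each product one factor is a complicated indicator, which we discard. The other has low degree, so limited independence determines its second moment.

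{\bf Forgetting.} It remains to join the two parts. Under limited independence, the loads left by the old balls may be correlated with the hash values of the new ones. We therefore compare all starting vectors at once to a single reference process with fractional loads. The fractional parts give the comparison a resolution of $1/\log n$, which is what reduces the loss to a constant.

\section{Relation to previous work}
For $m=\Oh(n)$, it is folklore that the witness trees of V\"ocking~\cite{vocking} need only $\Oh(\log n)$-independence. Woelfel~\cite{woelfel} obtained the optimal load with a constant-time hash class. Reingold et al.~\cite{rrw} and Chen~\cite{chen} reduced the seed to $\Oh(\log n\log\log n)$ bits, and simple tabulation was analyzed in~\cite{dkrt,akt}. These analyses do not give a gap independent of $m$. Chen also treats $m=n(\log n)^{\Oh(1)}$, but for one choice. We know of no earlier proof of the optimal gap for all $m$ from $o(n)$-independence.

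For large $m$ under full independence, Berenbrink et al.~\cite{bcsv} show that the process has a short memory. Talwar and Wieder~\cite{tw} first bound the gap crudely and then improve the bound over a final stretch of balls. We follow that outline, and we take the hyperbolic cosine potential from Peres et al.~\cite{ptw}. All of these proofs use that the next ball is independent of the current loads, which we cannot assume.

Several other ideas are borrowed. Bounding high-degree weight by a random restriction is due to Linial et al.~\cite{lmn}. Bazzi~\cite{bazzi} and Braverman~\cite{braverman} used such bounds to show that limited independence fools constant-depth circuits. Our telescoping sum is a relative of the decomposition of read-once branching programs by Forbes and Kelley~\cite{fk}. Tracking the difference of two monotone processes by tokens is standard for particle systems~\cite{liggett}, and the contraction of differences under monotone conservative maps goes back to Crandall and Tartar~\cite{ct}. The relabeling in Section~\ref{sec:forget} resembles the untangling of comparator networks~\cite{knuth}. Expansion is used there much as in the halvers of Ajtai et al.~\cite{aks}.

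\section{Our results}
Ball $t$ has an ordered pair of choices $e_t=(u_t,v_t)\in[n]^2$. It goes to the less loaded of the two bins, and to $u_t$ in case of a tie. Table~\ref{tab:gap} shows the known and the new bounds.

\begin{table}
\centering
\begin{tabular}{l|c c c}
\hline\hline
 & $k=\Oh(\log^2 n)$ & $k=(\log n)^{\Oh(1)}$ & full independence\\
\hline
$m=\Oh(n)$ & $\ \log\log n+\Oh(1)\ $ & $\ \log\log n+\Oh(1)\ $ & $\ \log\log n+\Oh(1)$\\
any $m$ & $\Oh(\log^4 n)^*$ & $\log\log n+\Oh(1)^*$ & $\log\log n+\Oh(1)$\\
\hline
\end{tabular}
\vspace{0.3cm}
\caption{High-probability upper bounds on the gap when the pairs of choices are $k$-independent. A star marks a bound proved here.}
\label{tab:gap}
\end{table}

\begin{theorem}\label{thm:main}
For every $\gamma>0$ there is a constant $c$ such that the following holds for all sufficiently large $n$ and all $m$. If $e_1,\ldots,e_m$ are $k$-independent with $k\ge\ceil{\log n}^{370}$, then with probability at least $1-n^{-\gamma}$ the maximum load is at most
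\[
 m/n+\log\log n+c .
\]
\end{theorem}

The hypothesis holds when distinct keys are hashed by two independent $k$-independent functions, or by one such function into $[n]^2$. The theorem also covers ties broken by coins that are independent of the hash functions. Indeed, reversing the pairs selected by the coins preserves $k$-independence.

\begin{corollary}
Let the keys come from a universe of size $n^{\Oh(1)}$, and fix $\gamma,\varepsilon>0$. Gap $\log\log n+\Oh(1)$ is achieved with probability $1-\Oh(n^{-\gamma})$, for every sequence of distinct keys, by hash functions with
\begin{enumerate}
\item[(a)] a seed of $(\log n)^{\Oh(1)}$ bits, if $n$ is a power of two, or
\item[(b)] constant evaluation time and $\Oh(n^{\varepsilon})$ words of space.
\end{enumerate}
\end{corollary}
\begin{proof}
For (a), use random polynomials of degree $k-1$ over a binary field. For (b), use the functions of Siegel~\cite{siegel} or Thorup~\cite{thorup}. They meet the time and space bounds, and are $n^{\Omega(1)}$-independent conditioned on an event of probability $1-n^{-\gamma}$.\qed
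\end{proof}

The result is asymptotic, and we have made no effort to reduce the exponent or the constants. We do not determine whether $\Oh(\log n)$-independence suffices. As in~\cite{abku}, both choices range over the same table.

\section{Preliminaries}
We write $[n]=\{0,\ldots,n-1\}$, and $[E]$ for the indicator of an event $E$. Logarithms are binary, $L=\ceil{\log n}$, and $n$ is sufficiently large throughout. A probability is \emph{negligible} if it is $n^{-\omega(1)}$, uniformly in $m$. For matrices, $\|\cdot\|$ is the spectral norm and $\oplus$ is the block diagonal sum. The indicator vector of a set or an element $A$ is $\one_A$.

\begin{definition}
The sequence $e_1,e_2,\ldots$ is $k$-independent if any $k$ or fewer of its terms are independent and uniform in $[n]^2$.
\end{definition}
We use $\E$ and $\Pr$ for the given $k$-independent sequence, and $\E_*$ and $\Pr_*$ for a fully independent one. A function has \emph{degree} at most $D$ if it is a sum of functions that each depend on at most $D$ of the $e_t$. If $f$ has degree at most $k$, then $\E f=\E_* f$.

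We extend the process to real loads. A ball $(u,u)$ adds $1$ to $x_u$. A ball $(u,v)$ with $u\ne v$ acts by
\begin{equation}\label{eq:rule}
 x_u'=\max\{x_u,\min\{x_u,x_v\}+1\},\qquad x_v'=\max\{x_v,\min\{x_u,x_v+1\}\}.
\end{equation}
On integers this is the two-choice rule. Three properties can be read off.
\begin{enumerate}
\item[(P1)] No load decreases, and $x\le y$ coordinatewise implies $x'\le y'$.
\item[(P2)] If $g$ is nondecreasing and $g(a+1)=g(a)+1$ for all $a$, then applying $g$ to every load commutes with the rule.
\item[(P3)] Bin $v$ gains $s(x_u-x_v)$ and bin $u$ gains $1-s(x_u-x_v)$, where $s(a)=\min\{1,\max\{0,a\}\}$.
\end{enumerate}
The \emph{reference process} $z(t)$ follows this rule from $z_v(0)=v/n$. By (P2), $\floor{z(t)}$ is the ordinary process started from empty bins.

A \emph{ball test} is an indicator $[e_t=(u,v)]$. A \emph{load test} is an indicator $[z_u(t)\ge a]$ or $[z_u(t)<a]$, with $a$ real. A \emph{conjunction} is a product of tests.

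We need two results on the fully independent process. Both are also stated in~\cite{tw}.
\begin{fact}[\cite{bcsv}]\label{fact:bcsv}
For every $\gamma>0$ there is a constant $c$ such that, for every $t$, the maximum load after $t$ fully independent balls exceeds $t/n+\log\log n+c$ with probability at most $n^{-\gamma}$.
\end{fact}
\begin{fact}[\cite{ptw}]\label{fact:ptw}
There are constants $a,b>0$ such that, for every $t$, the loads $x$ after $t$ balls satisfy $\E_*\sum_v e^{a|x_v-t/n|}\le bn$.
\end{fact}

Our concentration bounds all come from the following fact.
\begin{fact}\label{fact:moment}
Let $Y_1,\ldots,Y_{wn}$ be an adapted sequence of symmetric $d\times d$ matrices with $\|Y_t\|\le2$ and $\E_*(Y_t^2\mid\text{past})\preceq(16/n)I$, where $w\ge2L^2$. Put
\[
 X=\sum_t\bigl(Y_t-\E_*(Y_t\mid\text{past})\bigr),\qquad\sigma=24L\sqrt w .
\]
Then $\E_*\tr(X/\sigma)^{2r}\le4d^2\,4^{-L^2}$ for $r=L^2$ and for $r=2L^2$.
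\end{fact}
\begin{proof}
The martingale differences have norm at most $4$, and their predictable quadratic variation has norm at most $16w$. The matrix Freedman inequality~\cite{tropp} gives
\[
 \Pr_*(\|X\|\ge x)\le2d\exp\Bigl(-\frac{x^2}{32w+8x/3}\Bigr)\le2d\bigl(e^{-x^2/(64w)}+e^{-x/6}\bigr).
\]
Integrating, $\E_*\|X\|^{2r}\le2d\bigl(r!(64w)^r+(2r)!\,6^{2r}\bigr)\le4d(144rw)^r$ for $r\le w$. Now use $\tr X^{2r}\le d\|X\|^{2r}$ and $\sigma^2=576L^2w$.\qed
\end{proof}

\section{Maximum load}
The three parts of the argument are the following lemmas.

\begin{lemma}\label{lem:long}
Let $k\ge4L^2$ and let $t_0$ be a multiple of $L^3n$. Except with negligible probability, every load after $t_0$ balls is within $\Oh(L^4)$ of $t_0/n$.
\end{lemma}
The first new entry of Table~\ref{tab:gap} follows by padding the sequence with independent balls up to the next multiple of $L^3n$.

\begin{lemma}\label{lem:short}
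Let $1\le T\le n/16$ be an integer, and suppose there are $M\le2nT$ balls and $k\ge3\cdot10^9T^4L$. Every conjunction $F$ of at most $T$ tests satisfies $|\E F-\E_*F|\le2^{-T}$.
\end{lemma}

\begin{lemma}\label{lem:forget}
Let $T=L^{92}$, $nT\le M\le2nT$ and $k\ge L^{370}$. Except with negligible probability, the sequence $e_1,\ldots,e_M$ has the following property. For every integer vector $y(0)$ with sum $0$ and $|y_v(0)|\le L^5-1$, the process started from $y(0)$ satisfies $y_v(M)\le z_v(M)+4$ for all $v$.
\end{lemma}

We first derive the theorem. The lemmas are proved in the next three sections.

\begin{proof}[of Theorem~\ref{thm:main}]
Let $T=L^{92}$. If $m<nT$, let $t_0=0$. Otherwise let $t_0$ be the largest multiple of $L^3n$ with $t_0\le m-nT$. Run the reference process on the last $M=m-t_0\le2nT$ balls. Let $y(t)$ be the true load vector after $t_0+t$ balls, with the integer $t_0/n$ subtracted from each entry.

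If $t_0=0$, then $y(M)=\floor{z(M)}$. Otherwise Lemmas~\ref{lem:long} and~\ref{lem:forget} give $y(M)\le\floor{z(M)}+4$, except with negligible probability. No independence between $y(0)$ and the last $M$ balls is needed, since Lemma~\ref{lem:forget} covers all starting vectors at once.

Take $c$ from Fact~\ref{fact:bcsv} with exponent $\gamma+2$, and let $a$ be the least integer above $M/n+\log\log n+c$. By Lemma~\ref{lem:short},
\[
 \Pr\bigl(z_v(M)\ge a\bigr)\le n^{-\gamma-2}+2^{-T}
\]
for each bin $v$. A union bound shows that the maximum load is at most $m/n+\log\log n+c+4$ with probability at least $1-n^{-\gamma}$.\qed
\end{proof}

\section{Long histories}
We show that a typical block of balls shrinks a potential, whatever the loads are at its start. We then bound the number of untypical blocks on every dyadic scale, following the proof of~\cite[Lemma~1]{ks}.

\begin{proof}[of Lemma~\ref{lem:long}]
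Put $w=L^3$ and $\sigma=24L\sqrt w\le w/10$. Split the balls into blocks of $wn$. For a block, let $A=\sum_t(\one_{u_t}\one_{v_t}^\top+\one_{v_t}\one_{u_t}^\top)$, let $d_v$ be its row sums, and let
\[
 X=\Bigl(A-\frac{2w}{n}\one_{[n]}\one_{[n]}^\top\Bigr)\oplus\operatorname{diag}(d_v-2w).
\]
The block is \emph{good} if $\|X\|\le\sigma$, and \emph{bad} otherwise.

\emph{Good blocks.} In a good block $d_v\le3w$. If $|S|\le n/2$, the number of balls with exactly one choice in $S$ is
\[
 \sum_{v\in S}d_v-\one_S^\top A\one_S\ge(2w-\sigma)|S|-(w+\sigma)|S|\ge0.8w|S| .
\]
Integrating over level sets, any vector $g$ with median $g^*$ satisfies
\begin{equation}\label{eq:cheeger}
 \sum_t|g_{u_t}-g_{v_t}|\ge0.8w\sum_v|g_v-g^*| .
\end{equation}

Let $x_v$ be the load of $v$ minus the average at the start of the block. Put $c=1/250$, $\lambda=c/w$, $\Phi=\sum_v\cosh(\lambda x_v)$ and $g_v=\sinh(\lambda x_v)$. We claim that
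\begin{equation}\label{eq:median}
 \Phi-n\le\sum_v|g_v|\le3\sum_v|g_v-g^*| .
\end{equation}
The first inequality is $\cosh\le|\sinh|+1$. For the second, assume by symmetry that the median $x^*$ of $x$ is nonnegative. At most $n/2$ of the $x_v$ are negative. As $\sum_vx_v=0$, their absolute values sum to at least $nx^*/2$. Convexity of $\sinh$ on $[0,\infty)$ then gives $\sum_{x_v<0}|g_v|\ge ng^*/2$. Hence $ng^*\le2\sum_v|g_v-g^*|$, and \eqref{eq:median} follows.

During the block $x_v$ changes by some $\delta_v$ with $|\delta_v|\le2w$. By Taylor expansion the new potential satisfies
\[
 \Phi'\le\Phi+\lambda\sum_v\delta_vg_v+4c^2\Phi .
\]
At the start of the block, the bin that receives ball $t$ exceeds the other choice by at most $3w$. Its $g$-value is therefore at most
\[
 \min\{g_{u_t},g_{v_t}\}+3c\bigl(\cosh(\lambda x_{u_t})+\cosh(\lambda x_{v_t})\bigr).
\]
Write the minimum as the mean minus half the distance, and sum over $t$. Since $\sum_v(d_v/2-w)=0$, we get from \eqref{eq:cheeger} that
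\begin{align*}
 \sum_v\delta_vg_v&\le\sum_v\Bigl(\frac{d_v}2-w\Bigr)(g_v-g^*)-\frac12\sum_t|g_{u_t}-g_{v_t}|+9cw\Phi\\
 &\le-0.35w\sum_v|g_v-g^*|+9cw\Phi .
\end{align*}
With \eqref{eq:median} this yields
\[
 \Phi'\le\Phi-\frac c9(\Phi-n)+13c^2\Phi\le\Bigl(1-\frac c{18}\Bigr)\Phi+\frac{cn}9 .
\]
Let $H=\max\{0,\ln(\Phi/(4n))\}$. After a good block, $H'\le\max\{0,H-1/9000\}$. A bad block changes each $x_v$ by at most $wn$, so there $H'\le H+n$.

\emph{Dyadic scales.} Initially $H=0$. Suppose that $H>0$ after $t_0$ balls, and that $j$ blocks have passed since $H$ was last $0$. More than $j/(9000n+1)$ of these are bad. So for $\ell=\ceil{\log j}$, at least $2^\ell/n^2$ of the last $2^\ell$ blocks are bad. (If there are fewer than $2^\ell$ blocks, we take all of them.)

For each block let $Z=\tr(X/\sigma)^{2L^2}$. Then $Z\ge0$, and $Z\ge1$ if the block is bad. Fact~\ref{fact:moment} applies to $X$ with $d=2n$ and
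\[
 Y_t=(\one_{u_t}\one_{v_t}^\top+\one_{v_t}\one_{u_t}^\top)\oplus(\one_{u_t}\one_{u_t}^\top+\one_{v_t}\one_{v_t}^\top).
\]
Since $Z^2\le2n\tr(X/\sigma)^{4L^2}$, both $\E_*Z$ and $\E_*Z^2$ are negligible. Now $Z$ has degree at most $2L^2\le k/2$. So $\E Z$ and $\E Z^2$ take the same values, and the variables $Z$ of different blocks are uncorrelated. By Chebyshev's inequality, the sum of $Z$ over the last $2^\ell$ blocks reaches $2^\ell/n^2$ with probability at most $4n^42^{-\ell}\,\E Z^2$. Thus
\[
 \Pr(H>0)\le\sum_{\ell\ge0}4n^42^{-\ell}\,\E Z^2=8n^4\,\E Z^2,
\]
which is negligible. If $H=0$, then $|x_v|\le\ln(8n)/\lambda=\Oh(L^4)$ for all $v$.\qed
\end{proof}

\section{Short histories}
In this section there are $M\le2nT$ balls. We write $\|f\|_*=(\E_*f^2)^{1/2}$, and $\Pi$ for the orthogonal projection, in this norm, onto the functions of degree at most $D$. The next lemma concerns fully independent balls only.

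\begin{lemma}\label{lem:tail}
Let $G$ be a conjunction of at most $q$ tests, let $j\ge2$ be an integer, and let $D\ge2000T^2(qj+1)$. Then $\|G-\Pi G\|_*^2\le2qn2^{-j}$.
\end{lemma}

A good approximation under full independence does not in itself say anything about a $k$-independent sequence. We show how to bridge this, and prove Lemma~\ref{lem:tail} afterwards.

\begin{proof}[of Lemma~\ref{lem:short}]
Put $h=100T$, $D=10^9T^4L$ and $\tau=n^{-4h}$, so that $k\ge2D+h$. By Lemma~\ref{lem:tail} with $q=4h$ and $j=10hL$, every conjunction $G$ of at most $4h$ tests has $\|G-\Pi G\|_*\le\tau$. Define
\[
 \Delta(f,G)=\Pi(fG)-f\,\Pi G .
\]
Since $\E\,\Pi F=\E_*\Pi F=\E_*F$, it suffices to bound $\E|\Delta(F,1)|=\E|\Pi F-F|$.

The map $\Delta$ is linear in $f$ and vanishes for constant $f$. It also satisfies $\Delta(ff',G)=\Delta(f',fG)+f'\Delta(f,G)$. If $f'$ is an indicator, we may discard it after taking absolute values. So for indicators $f_1,\ldots,f_r$ we have, pointwise,
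\begin{equation}\label{eq:leibniz}
 |\Delta(f_1\cdots f_r,G)|\le\sum_{i=1}^r|\Delta(f_i,f_1\cdots f_{i-1}G)| .
\end{equation}
We call $|\Delta(f,G)|$ a \emph{ball term} or a \emph{load term} according to the type of the test $f$. By \eqref{eq:leibniz}, $|\Delta(F,1)|$ is at most a sum of at most $T$ terms. We say that these have depth $0$.

\emph{Expanding a load term.} Replacing $f$ by $1-f$ only changes the sign of $\Delta$, so let $f=[z_u(t)\ge a]$. The load of $u$ crosses $a$ at most once. By \eqref{eq:rule},
\begin{align*}
 f=[z_u(0)\ge a]&+\sum_{s\le t}\sum_{v}[e_s=(u,v)]\,[z_u<a]\,[z_u\ge a-1]\,[z_v\ge a-1]\\
 &+\sum_{s\le t}\sum_{v\ne u}[e_s=(v,u)]\,[z_u<a]\,[z_u\ge a-1]\,[z_v\ge a],
\end{align*}
where the loads in a summand are taken at time $s-1$. Apply \eqref{eq:leibniz} to each summand, with the ball test first. For each $s\le t$ this gives at most $2n$ ball terms and $6n$ load terms, whose depth we define to be one larger. In each new load term, the test refers to time $s-1$, and $G$ has gained at most three factors, one of which is a test of ball $s$.

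Expand all load terms of depth below $h$. We are left with at most $T(8nM)^h\le Tn^{3h}$ terms. In each of them, $fG$ has at most $T+3h\le4h$ factors. The times $s$ decrease along the expansion, so the number of remaining load terms is at most
\begin{equation}\label{eq:count}
 T\binom Mh(6n)^h\le T\Bigl(\frac{6enM}{h}\Bigr)^h\le T\,3^{-h}n^{2h}.
\end{equation}

\emph{Ball terms.} Here $\Delta(f,G)$ has degree at most $D+1$, so its second moment is the same under both distributions. Hence
\[
 \E|\Delta(f,G)|\le\|\Delta(f,G)\|_*\le\|\Pi(fG)-fG\|_*+\|f(G-\Pi G)\|_*\le2\tau .
\]

\emph{Load terms of depth $h$.} Here $G\le I$, where $I$ is a product of tests of $h$ distinct balls, and $\E I=\E_*I=n^{-2h}$. Let $H$ be $G$ or $fG$. Both $(\Pi H)^2$ and $(1-I)(\Pi H)^2$ have degree at most $k$, and $(1-I)H=0$. By Cauchy--Schwarz,
\begin{align*}
 \E|\Pi H|&=\E\bigl(I\,|\Pi H|\bigr)+\E\bigl((1-I)|\Pi H|\bigr)\\
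 &\le n^{-h}\|\Pi H\|_*+\|(1-I)(\Pi H-H)\|_*\le n^{-2h}+\tau .
\end{align*}
Thus $\E|\Delta(f,G)|\le2n^{-2h}+2\tau$.

Adding up and using \eqref{eq:count}, we get $\E|\Delta(F,1)|\le2Tn^{3h}\tau+2T3^{-h}\le2^{-T}$.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:tail}]
Take two independent, fully random sequences $e$ and $e'$. Declare each ball \emph{free} with probability $p=1/(1000T^2)$, independently, and \emph{fixed} otherwise. Let $R$ be the set of free balls. For $\xi\in\{0,1\}^R$, let $e^\xi$ be $e$ with $e_t$ replaced by $e_t'$ whenever $\xi_t=1$. Put $g(\xi)=G(e^\xi)$.

Let $G=\sum_SG_S$ be the Efron--Stein decomposition~\cite{odonnell}, so that $\|G-\Pi G\|_*^2=\sum_{|S|>D}\|G_S\|_*^2$. Averaged over $e$ and $e'$, the product $g(\xi)g(\xi')$ equals the sum of $\|G_S\|_*^2$ over the sets $S$ that contain no ball where $\xi$ and $\xi'$ differ. Hence for $A\subseteq R$, the average of the squared Fourier coefficient $\hat g(A)^2$ is $\sum_{S\supseteq A}2^{-|S\cap R|}\|G_S\|_*^2$. Averaging over $R$ as well, we get
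\[
 \E_*\sum_{|A|>qj}\hat g(A)^2=\sum_S\|G_S\|_*^2\,\Pr_*\bigl(\mathrm{Bin}(|S|,p/2)>qj\bigr)\ge\tfrac12\|G-\Pi G\|_*^2 .
\]
The last step holds because for $|S|>D$ the binomial has mean, and thus median, at least $qj+1$. The left side is at most the probability that $g$ depends on more than $qj$ bits. A ball test depends on at most one bit. So it suffices to show that a load test depends on $j$ or more bits with probability at most $n2^{-j}$.

\emph{Tokens.} Fix the threshold $a$ of the test. By (P2), $x=\floor{z-a}$ is an integer process with a fixed start, and the test asks for the sign of one of its loads. Let $x^\xi$ be this process run on $e^\xi$. Define two more processes with the same start, which treat fixed balls as usual. In $x^-$ the free balls are skipped. In $x^+$ a free ball $t$ adds $1$ to each of its four \emph{slots}, by which we mean the bins named in $e_t$ and $e_t'$, with multiplicity. By (P1), $x^-\le x^\xi\le x^+$ for all $\xi$.

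View $x^+_u-x^-_u$ as a number of tokens in bin $u$. A free ball creates four tokens, which it owns. A fixed ball moves at most one token between its two bins. When a token must be picked from a bin, we take the oldest.

We build a graph on $R$ as the balls arrive. If both bins of a fixed ball hold tokens, we pick a token from each and join their owners. If a slot of a free ball $t$ names a bin that held tokens before ball $t$, we pick one and join its owner to $t$. By induction on time, the owners of all tokens in a bin lie in one component, and the load of that bin in $x^\xi$ depends only on the bits of that component. If the bin has no token, its load is $x^-_u$ for every $\xi$.

\emph{Components are small.} Every edge is created by a fixed ball or by a slot, and each of these creates at most one edge. Condition on $R$ and consider two free balls. Given the past, a fixed ball joins them with probability at most $32/n^2$, and a slot of the later one does so with probability at most $4/n$. These bounds sum to at most $32M/n^2+16/n\le80T/n$ over all possible creators. Exposing the creators in order, we see that a given tree on $j$ free balls is present with probability at most $(80T/n)^{j-1}$. So a component with $j$ or more vertices exists with probability at most
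\[
 \binom Mjp^j\,j^{j-2}\Bigl(\frac{80T}n\Bigr)^{j-1}\le n\,(160eT^2p)^j\le n2^{-j}.
\]
This completes the proof.\qed
\end{proof}

\section{Forgetting}\label{sec:forget}
It remains to prove Lemma~\ref{lem:forget}. We isolate a property of the ball sequence that involves only the reference process, and use Lemma~\ref{lem:short} to show that it is typical. We then show that it forces every starting vector to be forgotten.

\subsection{Cards}
By \eqref{eq:rule}, a ball $(u,v)$ with $u\ne v$ turns the multiset $\{z_u,z_v\}$ into $\{\min+1,\max\}$. So at all times, each fractional part $i/n$ occurs in exactly one bin. We say that this bin holds \emph{card} $i$, and that its load is the \emph{value} of the card. The ball is a \emph{collision} of two cards, and the one of lower value gains $1$. The two cards trade bins exactly when $0<z_u-z_v<1$, and then we call the collision a \emph{swap}. Under full independence, the ordered pairs of cards named by the balls are again independent and uniform.

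Put $Q=L^{37}$. The \emph{class} of card $i$ is $\floor{Qi/n}$. Let $J_i$ consist of the cards whose class exceeds that of $i$ by one of $1,\ldots,Q/L$, modulo $Q$. Then $|J_i|\ge n/(2L)$, and $j\in J_i$ implies $i\notin J_j$.

Put $w=L^{22}$ and $\sigma=24L\sqrt w=24L^{12}$. Split the balls into \emph{rounds} of $wn$ balls, and these into \emph{epochs} of $L^{12}$ rounds. An incomplete last epoch is ignored. For a round and cards $i\ne j$, let $S_{ij}$ be the number of swaps of $i$ and $j$. Let $C_{ij}$ be $n^{-2}$ times the number of balls in the round just before which their values differ by less than $1$. Both matrices have zero diagonal, and $C_{ij}\le w/n$.

\begin{definition}
The ball sequence is \emph{regular} if the following hold.
\begin{enumerate}
\item[(R1)] In every round, $C_{ij}\ge w/(50L^2n)$ for all $i\ne j$.
\item[(R2)] In every round, $\|S-C\|\le\sigma$, and $|\sum_{j\in J_i}(S-C)_{ij}|\le\sigma$ for all $i$.
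\item[(R3)] In every epoch, the collisions of two cards of the same class form a multigraph on the cards in which each component has fewer than $L^2$ edges.
\end{enumerate}
\end{definition}

\subsection{Regular sequences are typical}
\begin{lemma}\label{lem:regular}
Under the hypotheses of Lemma~\ref{lem:forget}, the sequence is regular except with negligible probability.
\end{lemma}
\begin{proof}
Say that a random variable has \emph{order} $q$ if it is a linear combination of conjunctions of at most $q$ tests, and the absolute values of the coefficients sum to at most $n^q$. Orders add under multiplication. By Lemma~\ref{lem:short}, a variable $Z$ of order at most $L^5$ satisfies
\begin{equation}\label{eq:transfer}
 |\E Z-\E_*Z|\le n^{L^5}2^{-T}\le2^{-T/2}.
\end{equation}
The event $z_u(t)=a$, for $a$ a multiple of $1/n$, is a conjunction of two load tests, and it identifies the card in bin $u$. Summing over bins and values, we see that each of the following indicators has order $\Oh(1)$: ball $t$ is a collision of $i$ and $j$; it is a swap of $i$ and $j$; the values of $i$ and $j$ differ by less than $1$ at time $t$. In what follows we fix the round or epoch, and the pair of cards, since a union bound over these is harmless.

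\emph{(R3).} Put $K=L^2$. Let $Z$ count the sequences of $K$ distinct balls of the epoch that are same-class collisions, and in which each ball after the first shares a card with one earlier in the sequence. If (R3) fails then $Z\ge1$. A class has at most $2n/Q$ cards, so
\[
 \E_*Z\le(L^{34}n)^K\Bigl(\frac{8K}{Qn}\Bigr)^{K-1}=L^{34}n\,(8/L)^{K-1}.
\]
As $Z$ has order $\Oh(L^2)$, \eqref{eq:transfer} shows that $\E Z$ is negligible.

\emph{(R2).} If ball $t$ is a swap of $i$ and $j$, let
\[
 Y_t=(\one_i\one_j^\top+\one_j\one_i^\top)\oplus\bigl([j\in J_i]\one_i\one_i^\top+[i\in J_j]\one_j\one_j^\top\bigr),
\]
and otherwise let $Y_t=0$. Under full independence and given the past, two cards are swapped with probability $n^{-2}$ if their values differ by less than $1$, and with probability $0$ otherwise. So Fact~\ref{fact:moment} applies to
\[
 X=(S-C)\oplus\operatorname{diag}\Bigl(\sum_{j\in J_i}(S-C)_{ij}\Bigr).
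\]
The variable $\tr(X/\sigma)^{2L^2}$ is nonnegative, has order $\Oh(L^2)$, and is at least $1$ if (R2) fails. Its expectation is negligible by \eqref{eq:transfer}.

\emph{(R1).} We first work under full independence. Put $B=L^2$. By Fact~\ref{fact:ptw}, except with probability $e^{-\Omega(L^2)}$, all values are within $B/2$ of $t/n$ at all times $t\le M$. Call this event $\mathcal B$.

Let $x$ be the value of card $i$ minus that of card $j$, and let $N$ count the gains of these two cards in the round so far. Define $f(x)=|x|-x^2/(4B)$ for $|x|\le2B$, and $f(x)=B$ otherwise. Then $f$ is $1$-Lipschitz and $0\le f\le B$. Consider the process $V=f(x)+N/(4B)$.

Let $p_i,p_j\le2/n$ be the conditional probabilities that the next ball makes $i$ or $j$ gain. The card of higher value has the smaller probability. If $1<x\le B$, the expected change of $V$ is therefore
\[
 (p_i-p_j)\Bigl(1-\frac x{2B}\Bigr)\le0,
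\]
and symmetrically for $-B\le x<-1$. If $|x|<1$, the expected change is at most $5/n$. The increments of $V$ are at most $2$ in absolute value, and are nonzero with probability at most $4/n$. By Fact~\ref{fact:moment} with $d=1$, the martingale part of $V$ changes by at most $\sigma$ over the round, except with probability $e^{-\Omega(L^2)}$.

On $\mathcal B$ each card gains at least $w-B$ in the round, so $V$ grows by at least $w/(4B)-B$. Hence the number of steps with $|x|<1$ is at least
\[
 \frac n5\Bigl(\frac w{4B}-B-\sigma\Bigr)\ge\theta wn,\qqu\theta=\frac1{25L^2}.
\]

Let $Z\in[0,1]$ be the fraction of steps of the round with $|x|>1$. We have shown that $\Pr_*(Z>1-\theta)\le e^{-\Omega(L^2)}$. For $r=\ceil{L^{3.5}}$, the variable $Z^r$ has order $\Oh(r)$. By \eqref{eq:transfer} and Markov's inequality,
\[
 \Pr(Z>1-\theta/2)\le\frac{(1-\theta)^r+e^{-\Omega(L^2)}}{(1-\theta/2)^r}\le e^{-\theta r/2}+e^{\theta r-\Omega(L^2)},
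\]
which is negligible as $\theta r=\Theta(L^{1.5})$. Finally, $Z\le1-\theta/2$ is the inequality in (R1).\qed
\end{proof}

\subsection{Regular sequences forget}
The rest of the argument is deterministic. Fix a regular sequence and a vector $y(0)$ as in Lemma~\ref{lem:forget}. Let $\bar z=\floor{Qz}/Q$, which follows rule \eqref{eq:rule} by (P2). If card $i$ is in bin $v$, define its \emph{excess} to be
\[
 \varphi_i=y_v-\bar z_v .
\]
Modulo $1$, the excess of a card always equals minus its class divided by $Q$. Initially $|\varphi_i|\le L^5$ and $\sum_i\varphi_i\le0$.

\begin{lemma}\label{lem:collision}
Consider a collision of two cards with excesses $a\ge b$. It is of one of three types.
\begin{enumerate}
\item[(a)] Neither excess changes.
\item[(b)] The cards have the same class and trade their distinct excesses (an \emph{exchange}).
\item[(c)] The excesses become $a-q$ and $b+q$ in some order, where $q$ and $\delta=a-b-q$ are both at least $1/Q$, and one of them is at least $1$ (a \emph{contraction}).
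\end{enumerate}
A swap of cards of different classes with $a-b\ge1$ is a contraction.
\end{lemma}
\begin{proof}
Let the ball be $(u,v)$, and put $d_y=y_u-y_v$ and $d_z=\bar z_u-\bar z_v$. The excess in bin $u$ minus that in bin $v$ is $d_y-d_z$. By (P3), the amount $s(d_y)-s(d_z)$ of excess moves from $u$ to $v$. Since $s$ is nondecreasing and $1$-Lipschitz, this amount lies between $0$ and $d_y-d_z$. So the new excesses have the same sum as the old ones, and either form the same multiset or lie strictly between $b$ and $a$.

Excesses are multiples of $1/Q$, and the excess of a card changes only by integers. In the first case this gives (a) or (b), and in the second it gives (c).

In a swap of different classes we have $0<d_z<1$, while $s(d_y)\in\{0,1\}$. The amount moved is then nonzero and less than $1\le a-b$ in absolute value, so we are in case (c).\qed
\end{proof}

A ball $(u,u)$ changes no excess. Hence $\sum_i\varphi_i$ is constant, the bound $|\varphi_i|\le L^5$ persists, and $\sum_ig(\varphi_i)$ never increases for convex $g$. We first show that few cards keep a large excess, and then that none do.

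\begin{lemma}\label{lem:bulk}
At all times after the first $L^{57}$ epochs, at most $n/L^4$ cards have excess at least $3$.
\end{lemma}
\begin{proof}
A contraction lowers $\sum_i\varphi_i^2$ by $2q\delta\ge2/Q$, so there are at most $nL^{47}$ contractions in total. One of the first $L^{57}$ epochs therefore has at most $n/L^{10}$ of them. By (R3), this epoch has a round with at most $n/L^{10}$ same-class collisions.

Call a card \emph{quiet} if it takes part in no contraction and no same-class collision in this round. All but $4n/L^{10}$ cards are quiet, and their excesses are constant during the round. Let $A$ and $B$ be the sets of quiet cards with excess at least $2$ and at most $1$, respectively. Since $\sum_i\varphi_i\le0$ and $\varphi_i\ge-L^5$, at least $n/(L^5+1)$ cards have excess at most $1$. Thus $|B|\ge n/(2L^5)$.

By Lemma~\ref{lem:collision}, the round has no swap between $A$ and $B$. So (R1) and (R2) give
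\[
 0=\one_A^\top S\one_B\ge\frac{w|A||B|}{50L^2n}-\sigma\sqrt{|A||B|}.
\]
Hence $|A||B|=\Oh(n^2/L^{16})$, and $|A|\le n/L^{10}$. At the start of the round, then, at most $5n/L^{10}$ cards have excess at least $2$, and $\sum_i\max\{0,\varphi_i-2\}\le5n/L^5$. This sum never increases.\qed
\end{proof}

Put $p_i=e^{L\varphi_i}$ and $\Psi=\sum_ip_i$. The \emph{weight} of an exchange or contraction is the larger of the two $p$-values just before it. Each of the two $p$-values changes by at most the weight. A contraction lowers $\Psi$ by its weight times
\begin{equation}\label{eq:drop}
 (1-e^{-Lq})(1-e^{-L\delta})\in[1/Q,\,1].
\end{equation}

\begin{lemma}\label{lem:drop}
Suppose that an epoch after the first $L^{57}$ starts with potential $\Psi\ge nL^4e^{3L}$. Then its contractions have total weight $\Gamma\ge\Psi/L^4$.
\end{lemma}
\begin{proof}
Suppose $\Gamma<\Psi/L^4$. We find a round in which the excesses hardly move, and count its swaps in two ways.

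Consider a component of the multigraph in (R3), counting isolated cards as components. The largest $p$-value in it can rise only through a contraction, and then to at most the weight of that contraction. Each contraction touches at most two components, and each component has fewer than $L^2$ exchanges. So the exchanges of the epoch have total weight at most $L^2(\Psi+2\Gamma)\le3L^2\Psi$. Fix a round in which they have weight at most $3\Psi/L^{10}$.

Let $p_i^-$ and $p_i^+$ be the least and the greatest value of $p_i$ in this round, its start included. The potential at the start of the round lies in $[\Psi-\Gamma,\Psi]$. Therefore
\[
 \sum_i(p_i^+-p_i^-)\le\frac{4\Psi}{L^4},\qquad\sum_ip_i^-\ge\frac\Psi2,\qquad\sum_ip_i^+\le2\Psi .
\]
Let $H$ be the set of cards with excess at least $3$ at the start of the round. Then $|H|\le n/L^4$ by Lemma~\ref{lem:bulk}, and $\sum_{i\notin H}p_i^+\le ne^{3L}+4\Psi/L^4\le5\Psi/L^4$. Put $f_i=(p_i^+)^{1/2}$. Cauchy--Schwarz on $H$ and on its complement gives $\sum_if_i\le4(n\Psi/L^4)^{1/2}$. By (R2) and $C_{ij}\le w/n$,
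\[
 f^\top Sf\le\frac wn\Bigl(\sum_if_i\Bigr)^2+\sigma\sum_if_i^2\le\frac{17w\Psi}{L^4}.
\]

Now consider $\Sigma=\sum_i\sum_{j\in J_i}S_{ij}\,p_i^-$, in which each swap is counted at most once. By (R1) and (R2),
\[
 \Sigma\ge\Bigl(\frac w{100L^3}-\sigma\Bigr)\frac\Psi2\ge\frac{w\Psi}{400L^3}.
\]
For an upper bound, take a swap of $i$ and $j\in J_i$. If it is a contraction, its weight is at least $p_i^-$. If not, Lemma~\ref{lem:collision} shows that $|\varphi_i-\varphi_j|<1$ just before it. By the definition of $J_i$, we have $\varphi_j\equiv\varphi_i-\eta\pmod1$ for some $\eta\in(0,1/L]$. Together these force $\varphi_j\ge\varphi_i-1/L$. So $p_j\ge p_i/e$ at that time, and $p_i^-\le2f_if_j$. Hence
\[
 \Sigma\le\Gamma+2f^\top Sf\le\frac{35w\Psi}{L^4},
\]
which contradicts the lower bound for large $n$.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:forget}]
By Lemma~\ref{lem:regular} we may assume that the sequence is regular. Initially $\Psi\le ne^{L^6}$, and $\Psi$ never increases. By Lemma~\ref{lem:drop} and \eqref{eq:drop}, every epoch after the first $L^{57}$ that starts with $\Psi\ge nL^4e^{3L}$ multiplies $\Psi$ by at most $1-L^{-41}$. So after $L^{47}$ further epochs we have $\Psi<nL^4e^{3L}$. This takes $(L^{57}+L^{47})L^{34}n\le nT\le M$ balls. From then on, every card satisfies
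\[
 \varphi_i\le3+\frac{\ln(nL^4)}L\le4 .
\]
In particular $y(M)\le\bar z(M)+4\le z(M)+4$.\qed
\end{proof}

\begin{thebibliography}{99}
\bibitem{akt} A.~Aamand, M.~B.~T. Knudsen, and M.~Thorup. Power of $d$ choices with simple tabulation. ICALP, 2018.
\bibitem{aks} M.~Ajtai, J.~Koml\'os, and E.~Szemer\'edi. Sorting in $c\log n$ parallel steps. \emph{Combinatorica} 3, 1983.
\bibitem{abku} Y.~Azar, A.~Z. Broder, A.~R. Karlin, and E.~Upfal. Balanced allocations. \emph{SIAM J. Comput.} 29, 1999.
\bibitem{bazzi} L.~M.~J. Bazzi. Polylogarithmic independence can fool DNF formulas. \emph{SIAM J. Comput.} 38, 2009.
\bibitem{bcsv} P.~Berenbrink, A.~Czumaj, A.~Steger, and B.~V\"ocking. Balanced allocations: the heavily loaded case. \emph{SIAM J. Comput.} 35, 2006.
\bibitem{braverman} M.~Braverman. Polylogarithmic independence fools $\mathrm{AC}^0$ circuits. \emph{J. ACM} 57, 2010.
\bibitem{chen} X.~Chen. Derandomized balanced allocation. SODA, 2019.
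\bibitem{ct} M.~G. Crandall and L.~Tartar. Some relations between nonexpansive and order preserving mappings. \emph{Proc. Amer. Math. Soc.} 78, 1980.
\bibitem{dkrt} S.~Dahlgaard, M.~B.~T. Knudsen, E.~Rotenberg, and M.~Thorup. The power of two choices with simple tabulation. SODA, 2016. arXiv:1407.6846.
\bibitem{fk} M.~A. Forbes and Z.~Kelley. Pseudorandom generators for read-once branching programs, in any order. FOCS, 2018.
\bibitem{ks} M.~B.~T. Knudsen and M.~St\"ockel. Quicksort, largest bucket, and min-wise hashing with limited independence. ESA, 2015.
\bibitem{knuth} D.~E. Knuth. \emph{The Art of Computer Programming, Vol.~3}, Section 5.3.4. Addison-Wesley, 2nd edition, 1998.
\bibitem{liggett} T.~M. Liggett. \emph{Interacting Particle Systems}. Springer, 1985.
\bibitem{lmn} N.~Linial, Y.~Mansour, and N.~Nisan. Constant depth circuits, Fourier transform, and learnability. \emph{J. ACM} 40, 1993.
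\bibitem{odonnell} R.~O'Donnell. \emph{Analysis of Boolean Functions}, Chapter 8. Cambridge University Press, 2014.
\bibitem{ptw} Y.~Peres, K.~Talwar, and U.~Wieder. Graphical balanced allocations and the $(1+\beta)$-choice process. \emph{Random Structures Algorithms} 47, 2015.
\bibitem{rrw} O.~Reingold, R.~D. Rothblum, and U.~Wieder. Pseudorandom graphs in data structures. ICALP, 2014.
\bibitem{siegel} A.~Siegel. On universal classes of extremely random constant-time hash functions. \emph{SIAM J. Comput.} 33, 2004.
\bibitem{tw} K.~Talwar and U.~Wieder. Balanced allocations: a simple proof for the heavily loaded case. ICALP, 2014.
\bibitem{thorup} M.~Thorup. Simple tabulation, fast expanders, double tabulation, and high independence. FOCS, 2013.
\bibitem{tropp} J.~A. Tropp. Freedman's inequality for matrix martingales. \emph{Electron. Commun. Probab.} 16, 2011.
\bibitem{vocking} B.~V\"ocking. How asymmetry helps load balancing. \emph{J. ACM} 50, 2003.
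\bibitem{woelfel} P.~Woelfel. Asymmetric balanced allocation with simple hash functions. SODA, 2006.
\end{thebibliography}

\end{document}
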